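\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\begin{document}

\title[A short proof of the affine bracket formulation]{A short proof of the canonical affine bracket formulation of Hamiltonian Classical Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gay-Balmaz, Marrero and Mart\'inez showed that the Hamilton-deDonder-Weyl equations can be written with a canonical bracket between currents and Hamiltonian sections, and that this bracket is an affine representation of a Lie algebra of currents. We give a short, self-contained proof of their theorem. The differential of a current splits uniquely into a contraction of the form $\omega_h$ with a vertical vector field and a semibasic remainder, and the remainder is the bracket. Pulling this splitting back by a section gives the field equations. Taking one Lie derivative of it gives both the Lie algebra and the representation. The argument treats all dimensions of the base at once and needs no classification of the currents.
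\end{abstract}

\maketitle

\section{Introduction}

Consider a time-dependent Hamiltonian $H$ on $\mathbb{R}\times T^*Q$ and the closed $2$-form $\omega_H=dq^a\wedge dp_a+dH\wedge dt$. If $f$ is an observable and $X_f$ is its Hamiltonian vector field at fixed time, then
\begin{equation}\label{mechanics}
df=i_{X_f}\omega_H+\Big(\pd{f}{t}+\{f,H\}_{T^*Q}\Big)dt .
\end{equation}
The rate of change of $f$ is therefore what remains of $df$ after a vertical contraction of $\omega_H$ has been removed. This description does not mention the Hamiltonian vector field of $H$. That is useful in field theory, where the analogue of $X_H$ is only an equivalence class of connections, while the analogue of $X_f$ is still a vector field. In this paper we derive the canonical bracket formulation of first order field theories from the analogue of \eqref{mechanics}.

\subsection{Previous contributions on brackets in Hamiltonian Classical Field Theories}
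Let $\pi:E\to M$ be a configuration bundle with $\dim M=m$. A Hamiltonian is a section $h$ of the projection $\mu:\cM\pi\to\cM^0\pi$ from the extended to the restricted multimomentum bundle, and it determines a closed $(m+1)$-form $\omega_h$ on $\cM^0\pi$. The following works are the closest to ours.

\begin{itemize}
\item Brackets of $(m-1)$-forms satisfying $d\alpha=i_X\omega$ are classical \cite{GS,CCI}. The Cartan calculus showing that such forms are closed under the bracket is standard; see, for instance, \cite[\S3.1]{Ro}.

\item Kanatchikov \cite{Ka} paired horizontal forms with vertical multivector fields, working modulo horizontal terms. Castrill\'on L\'opez and Marsden \cite{CM} wrote the field equations with a bracket of currents that depends on an auxiliary connection.

\item Gay-Balmaz, Marrero and Mart\'inez \cite{GMM} removed the connection and proved Theorem \ref{main} below. They build on the phase bundle of Grabowska \cite{Gr} and on the connections used in \cite{LMM}.

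\item De Le\'on and Izquierdo-L\'opez recovered the bracket of \cite{GMM} from the graded Poisson bracket on $\cM\pi$ \cite[\S4.3]{LI1}. In \cite{LI2} they replace $h$ by its Poincar\'e-Cartan form $\mathcal H$, develop a theory of extensions of graded Poisson brackets, and express evolution in the form $d\alpha+\{\alpha,\mathcal H\}$.

\item On the Lagrangian side, de Le\'on, Maceda, Gaset and Izquierdo-L\'opez \cite[Proposition 1]{LMGI} characterize the Hamiltonian forms of a graded Dirac structure by the equation $d\alpha+\varepsilon_\alpha=\iota_{X_\alpha}\Omega_L$, with $X_\alpha$ vertical and $\varepsilon_\alpha$ semibasic. They also record that these forms constitute a Lie algebra.
\end{itemize}

\subsection{The problem}
Write $\cO$ for the space of currents (Definition \ref{def-bracket}), $\Gamma(\mu)$ for the affine space of Hamiltonian sections, and $\Omega^m_b$ for its model vector space, the semibasic $m$-forms on $\cM^0\pi$. The main result of \cite{GMM} is the following; see Theorems 3.8, 3.15, 4.2 and 4.3 there.

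\begin{theorem}\label{main}
Let $\pi:E\to M$ be any surjective submersion, with $m\geq1$. There are a canonical bilinear bracket $\{\cdot,\cdot\}_\cO$ on $\cO$ and a canonical linear-affine bracket $\{\cdot,\cdot\}:\cO\times\Gamma(\mu)\to\Omega^m_b$, with bilinear part $\{\cdot,\cdot\}_l$, having these properties.
\begin{enumerate}
\item[(i)] A local section $s$ of $\cM^0\pi\to M$ solves the Hamilton-deDonder-Weyl equations for $h$ if and only if $s^*(d\alpha)=\{\alpha,h\}\circ s$ for all $\alpha\in\cO$.
\item[(ii)] $(\cO,\{\cdot,\cdot\}_\cO)$ is a Lie algebra.
\item[(iii)] The map $\alpha\mapsto\{\alpha,\cdot\}$ is an affine representation of $\cO$ on $\Gamma(\mu)$, that is,
\begin{equation}\label{affine-Jacobi}
\{\{\alpha,\beta\}_\cO,h\}=\{\alpha,\{\beta,h\}\}_l-\{\beta,\{\alpha,h\}\}_l .
\end{equation}
\item[(iv)] $\{\alpha,h\}=\langle d\alpha,\Gamma_h\rangle$, where $\Gamma_h=\sharp^{\rm aff}\circ dh$ is the equivalence class of the Hamiltonian connections for $h$.
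\end{enumerate}
\end{theorem}

In \cite{GMM} the formula in (iv) is the definition. Before the bracket can be written down, one has to construct the phase bundle, a quotient of a jet bundle and the affine dual of that quotient. For $m\geq2$ the currents are then classified, and (i) and (ii) are proved with the classification. Statement (iii) is obtained by lifting currents to equivariant vector fields on $\cM\pi$ and proving two further lemmas. The case $m=1$ is handled separately. We ask whether these steps can be avoided.

\subsection{Answer to the problem and contributions of the paper}
None of them is needed for (i)--(iii). We define the bracket by the splitting
\[
d\alpha=i_{X_\alpha}\omega_h+\{\alpha,h\},\qquad X_\alpha\text{ vertical},\quad\{\alpha,h\}\text{ semibasic}.
\]
Its pullback by $s$ gives (i). Its Lie derivative along the vector field of a second current is again a splitting of the same kind. The vertical part of the new splitting gives (ii), and its remainder gives (iii). Statement (iv) then reduces to pointwise linear algebra, once the differential of $h$ is taken to be the form $\omega_h$ itself.

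The splitting is not new: it is the Hamiltonian counterpart of \cite[Proposition 1]{LMGI}, and it is close to the evolution formula of \cite{LI2}. The Lie derivative computation is the classical one for Hamiltonian forms, carried out with a remainder. Our contribution is the resulting proof, and especially the observation that \eqref{affine-Jacobi} is the remainder in the computation which shows that $\cO$ is closed under the bracket. The general theory in \cite{LI1,LI2} may offer another route to (iii), which we have not examined. We use neither that theory nor any result of \cite{GMM}, only Cartan's formulas and the local expression of $\omega_h$.

\subsection{Structure of the paper}
Section \ref{sec-setting} fixes the setting. Section \ref{sec-bracket} defines the bracket and proves (i) and (iv). Section \ref{sec-representation} proves (ii) and (iii). Section \ref{sec-examples} computes the bracket in coordinates, and Section \ref{sec-conclusions} contains some closing comments.

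\section{Hamiltonian Classical Field Theories of first order}\label{sec-setting}

This section recalls standard material; see \cite{CCI}. Repeated indices are summed.

\subsection{The multimomentum bundles and semibasic forms}
Let $(x^i,u^a)$ be coordinates on $E$ adapted to $\pi$. Put $d^mx=dx^1\wedge\dots\wedge dx^m$ and $d^{m-1}x_i=i_{\partial/\partial x^i}d^mx$, so that $dx^j\wedge d^{m-1}x_i=\delta^j_i\,d^mx$. The extended multimomentum bundle $\cM\pi$ consists of the $m$-covectors on $E$ which vanish when two of their arguments are $\pi$-vertical. Its tautological form is
\[
\lambda=p\,d^mx+p^i_a\,du^a\wedge d^{m-1}x_i .
\]
The restricted multimomentum bundle is the quotient
\[
P=\cM^0\pi=\cM\pi/\pi^*(\Lambda^mT^*M),
\]
with coordinates $(x^i,u^a,p^i_a)$ and projections $\mu:\cM\pi\to P$ and $\tau:P\to M$.

From now on, \emph{vertical} means tangent to the fibres of $\tau$. A form on $P$ is \emph{semibasic} if its contraction with every vertical vector is zero; locally, it involves only the differentials $dx^i$. We write $\Omega^k_b$ for the space of semibasic $k$-forms. An element $F\in\Omega^m_b$ is the same as a section of $\tau^*(\Lambda^mT^*M)$, and $s^*F=F\circ s$ for every local section $s$ of $\tau$. We will repeatedly use that
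\begin{equation}\label{semibasic}
\Lie_X\sigma=i_Xd\sigma\in\Omega^k_b\qquad\text{for $X$ vertical and }\sigma\in\Omega^k_b .
\end{equation}
Indeed, $i_X\sigma=0$, and $\Lie_X$ only differentiates the coefficients of $\sigma$ because $\Lie_Xdx^i=0$.

\subsection{The Hamilton-deDonder-Weyl equations}
A Hamiltonian section $h\in\Gamma(\mu)$ is given locally by $p=-H(x,u,p^i_a)$. It defines the closed form
\begin{equation}\label{omega-h}
\omega_h=-d(h^*\lambda)=du^a\wedge dp^i_a\wedge d^{m-1}x_i+dH\wedge d^mx .
\end{equation}
The space $\Gamma(\mu)$ is affine over $\Omega^m_b$. We choose the sign so that adding $F=f\,d^mx$ to $h$ replaces $H$ by $H+f$. Then
\begin{equation}\label{shift}
\omega_{h+F}=\omega_h+dF .
\end{equation}
From \eqref{omega-h} we read off
\begin{equation}\label{contractions}
\begin{aligned}
i_{\partial/\partial u^a}\,\omega_h&=dp^i_a\wedge d^{m-1}x_i+\pd{H}{u^a}\,d^mx,\\
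i_{\partial/\partial p^i_a}\,\omega_h&=-du^a\wedge d^{m-1}x_i+\pd{H}{p^i_a}\,d^mx .
\end{aligned}
\end{equation}
A local section $s$ of $\tau$ pulls these forms back to zero exactly when
\[
\pd{p^i_a}{x^i}=-\pd{H}{u^a},\qquad\pd{u^a}{x^i}=\pd{H}{p^i_a},
\]
which are the Hamilton-deDonder-Weyl equations. Hence
\begin{equation}\label{HdDW}
s\text{ is a solution}\iff s^*(i_X\omega_h)=0\ \text{ for all vertical }X .
\end{equation}

\section{The canonical bracket formulation}\label{sec-bracket}

\subsection{Currents and the linear-affine bracket}

\begin{lemma}\label{splitting}
For each $h\in\Gamma(\mu)$, the vector bundle morphism
\[
V\tau\oplus\tau^*(\Lambda^mT^*M)\to\Lambda^mT^*P,\qquad(X,F)\mapsto i_X\omega_h+F,
\]
is injective, where $V\tau$ is the vertical bundle. Its image $L$ is independent of $h$ and has the local frame
\begin{equation}\label{frame}
d^mx,\qquad du^a\wedge d^{m-1}x_i,\qquad dp^i_a\wedge d^{m-1}x_i .
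\end{equation}
\end{lemma}

\begin{proof}
The forms \eqref{frame} are linearly independent. By \eqref{contractions}, the morphism sends the coordinate frame of $V\tau$ to the last two families, up to signs and multiples of $d^mx$.
\end{proof}

\begin{definition}\label{def-bracket}
A \emph{current} is a form $\alpha\in\Omega^{m-1}_b$ such that $d\alpha$ is a section of $L$. The space of currents is denoted by $\cO$. For $\alpha\in\cO$ and $h\in\Gamma(\mu)$, we define $X_\alpha$ and $\{\alpha,h\}$ to be the unique vertical vector field and the unique semibasic $m$-form with
\begin{equation}\label{key}
d\alpha=i_{X_\alpha}\omega_h+\{\alpha,h\}.
\end{equation}
\end{definition}

Both $X_\alpha$ and $\{\alpha,h\}$ are linear in $\alpha$, and no auxiliary structure enters their definition. For $F\in\Omega^m_b$, equations \eqref{semibasic} and \eqref{shift} turn \eqref{key} into
\[
d\alpha=i_{X_\alpha}\omega_{h+F}+\big(\{\alpha,h\}-\Lie_{X_\alpha}F\big).
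\]
By uniqueness, $X_\alpha$ does not depend on $h$, and the bracket is affine in $h$:
\begin{equation}\label{linear-part}
\{\alpha,h+F\}=\{\alpha,h\}+\{\alpha,F\}_l,\qquad\{\alpha,F\}_l=-\Lie_{X_\alpha}F .
\end{equation}

\subsection{The bracket form of the field equations}

\begin{theorem}\label{evolution}
A local section $s$ of $\tau$ solves the Hamilton-deDonder-Weyl equations for $h$ if and only if $s^*(d\alpha)=\{\alpha,h\}\circ s$ for every $\alpha\in\cO$.
\end{theorem}

\begin{proof}
By \eqref{key},
\[
s^*(d\alpha)-\{\alpha,h\}\circ s=s^*(i_{X_\alpha}\omega_h).
\]
In view of \eqref{HdDW}, it suffices to show that the fields $X_\alpha$ span the vertical space at each $\gamma\in P$. Let $f$ be a function on $E$, compactly supported in an adapted chart and equal to $1$ near the projection of $\gamma$. The forms $f\,p^i_a\,d^{m-1}x_i$ and $-f\,u^a\,d^{m-1}x_i$, extended by zero, are currents, since their differentials are combinations of the forms \eqref{frame}. By \eqref{contractions}, their vector fields near $\gamma$ are $\partial/\partial u^a$ and $\partial/\partial p^i_a$.
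\end{proof}

\subsection{The bracket as a pairing with the Hamiltonian connections}\label{sec-pairing}
We now prove part (iv) of Theorem \ref{main}. The proofs of the other parts do not depend on this subsection.

Let $\mathbb P(\pi)\subset\Lambda^{m+1}T^*P$ be the set of all values $\omega_h(\gamma)$, with $h\in\Gamma(\mu)$ and $\gamma\in P$. The first derivatives of $H$ at a point can be prescribed freely, so $\mathbb P(\pi)$ is the affine bundle over $P$ of the forms
\[
\varpi=du^a\wedge dp^i_a\wedge d^{m-1}x_i+(\mathcal A_a\,du^a+\mathcal A^a_i\,dp^i_a)\wedge d^mx .
\]
We let $dh$ be the section $\omega_h$ of this bundle. Its coordinates $(\mathcal A_a,\mathcal A^a_i)$ are $(\partial H/\partial u^a,\partial H/\partial p^i_a)$.

A jet $z\in J^1_\gamma\tau$ is a linear right inverse of $T_\gamma\tau$,
\[
z\Big(\pd{}{x^j}\Big)=\pd{}{x^j}+u^a_j\pd{}{u^a}+p^i_{aj}\pd{}{p^i_a}.
\]
For a vertical vector $X=X^a\,\partial/\partial u^a+X^i_a\,\partial/\partial p^i_a$ we have
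\[
z^*(i_X\varpi)=\big(X^a(p^i_{ai}+\mathcal A_a)-X^i_a(u^a_i-\mathcal A^a_i)\big)\,d^mx .
\]
So there is exactly one $\varpi\in\mathbb P(\pi)_\gamma$ for which this vanishes for all vertical $X$. We call it $A(z)$; its coordinates are $(-p^i_{ai},u^a_i)$. Thus $A:J^1\tau\to\mathbb P(\pi)$ is an epimorphism of affine bundles. Let $\Ker A$ be the kernel of its linear part, let $\sharp^{\rm aff}:\mathbb P(\pi)\to J^1\tau/\Ker A$ be the inverse of the induced isomorphism, and put $\Gamma_h=\sharp^{\rm aff}\circ dh$.

An Ehresmann connection on $\tau$ is a section of $J^1\tau\to P$. It is \emph{Hamiltonian for $h$} if the horizontal lift of every $m$-vector on $M$ contracts to zero with $\omega_h$.

\begin{theorem}\label{pairing}
A connection is Hamiltonian for $h$ if and only if its class modulo $\Ker A$ is $\Gamma_h$. The pairing $\langle\theta,[z]\rangle=z^*\theta$ identifies $L$ with the bundle of affine maps from $J^1\tau/\Ker A$ to $\tau^*(\Lambda^mT^*M)$, and
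\[
\{\alpha,h\}=\langle d\alpha,\Gamma_h\rangle\qquad\text{for all }\alpha\in\cO .
\]
\end{theorem}

\begin{proof}
A connection is Hamiltonian when each of its values $z$ satisfies $z^*(i_X\omega_h)=0$ for all tangent vectors $X$. This is automatic for $X$ in the image of $z$, which has dimension $m$. For vertical $X$ it says that $A(z)=\omega_h(\gamma)$, that is, $[z]=\Gamma_h(\gamma)$.

The jet $z$ pulls the frame \eqref{frame} back to $1$, $u^a_i$ and $p^i_{ai}$ times $d^mx$. These functions are a basis of the affine functions on a fibre of $J^1\tau/\Ker A$, which proves the second claim. For the last one, apply $z^*$ to \eqref{key} with $[z]=\Gamma_h(\gamma)$.
\end{proof}

\begin{remark}
These are the objects of \cite{GMM}. The phase bundle is defined there, following \cite{Gr}, as a quotient, and it carries coordinates in which $dh$ and $A$ have exactly the expressions above. Sending their $dh(\gamma)$ to $\omega_h(\gamma)$ therefore identifies the two constructions. Their bundle $L$ also has the frame \eqref{frame}. Hence the spaces of currents coincide and, by Theorem \ref{pairing}, so do the linear-affine brackets.
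\end{remark}

\section{The Lie algebra of currents and its affine representation}\label{sec-representation}

The operator $-\Lie_{X_\alpha}$ of \eqref{linear-part} acts on semibasic forms of any degree. Applying it to currents, we define
\begin{equation}\label{bracket-O}
\{\alpha,\beta\}_\cO=-\Lie_{X_\alpha}\beta=-i_{X_\alpha}d\beta\in\Omega^{m-1}_b .
\end{equation}
Parts (ii) and (iii) of Theorem \ref{main} both come from the next computation.

\begin{proposition}\label{closure}
If $\alpha,\beta\in\cO$, then $\{\alpha,\beta\}_\cO\in\cO$, its vector field is $-[X_\alpha,X_\beta]$, and \eqref{affine-Jacobi} holds for every $h\in\Gamma(\mu)$.
\end{proposition}

\begin{proof}
Write $X=X_\alpha$ and $Y=X_\beta$. Since $\omega_h$ is closed, \eqref{key} gives
\[
\Lie_X\omega_h=d\,i_X\omega_h=-d\{\alpha,h\}.
\]
Apply $-\Lie_X$ to $d\beta=i_Y\omega_h+\{\beta,h\}$, and use $\Lie_Xi_Y=i_{[X,Y]}+i_Y\Lie_X$ together with \eqref{semibasic} and \eqref{linear-part}:
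\begin{align*}
d\{\alpha,\beta\}_\cO
&=-i_{[X,Y]}\omega_h+i_Yd\{\alpha,h\}-\Lie_X\{\beta,h\}\\
&=i_{-[X,Y]}\,\omega_h+\Big(\{\alpha,\{\beta,h\}\}_l-\{\beta,\{\alpha,h\}\}_l\Big).
\end{align*}
The field $-[X,Y]$ is vertical and the form in parentheses is semibasic. So $\{\alpha,\beta\}_\cO$ is a current, and this is its splitting \eqref{key}. The other two claims follow from the uniqueness of the splitting.
\end{proof}

\begin{theorem}\label{Lie}
$(\cO,\{\cdot,\cdot\}_\cO)$ is a Lie algebra, and $\mathcal R(\alpha)=\{\alpha,\cdot\}$ is an affine representation of it on $\Gamma(\mu)$.
\end{theorem}

\begin{proof}
By \eqref{key} and \eqref{bracket-O}, $\{\alpha,\beta\}_\cO=-i_{X_\alpha}i_{X_\beta}\omega_h$, which is skew-symmetric. By Proposition \ref{closure}, for any third current $\eta$,
\[
\{\{\alpha,\beta\}_\cO,\eta\}_\cO=\Lie_{[X_\alpha,X_\beta]}\eta
=\{\alpha,\{\beta,\eta\}_\cO\}_\cO-\{\beta,\{\alpha,\eta\}_\cO\}_\cO ,
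\]
which is the Jacobi identity.

By definition, an affine representation is a Lie algebra morphism into the affine maps $\Gamma(\mu)\to\Omega^m_b$, with bracket $[\varphi,\psi]=\varphi^l\circ\psi-\psi^l\circ\varphi$, where $\varphi^l$ is the linear part of $\varphi$. Since $\mathcal R(\alpha)^l=\{\alpha,\cdot\}_l$, the morphism property is \eqref{affine-Jacobi}.
\end{proof}

Theorems \ref{evolution}, \ref{pairing} and \ref{Lie} together prove Theorem \ref{main}.

\begin{remark}
For $m\geq2$, the Lie bracket of \cite{GMM} is $-i_{\mathcal H_\alpha}d\beta$. Here $\mathcal H_\alpha$ is the projection to $P$ of the vector field $Z$ on $\cM\pi$, vertical over $M$, with $-i_Zd\lambda=\mu^*(d\alpha)$. Comparing this equation with \eqref{key} modulo $d^mx$ shows that $\mathcal H_\alpha=X_\alpha$, so their bracket is \eqref{bracket-O}. For $m=1$, both are the Poisson bracket of Section \ref{sec-mechanics}.
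\end{remark}

\section{Examples}\label{sec-examples}

Let $\alpha=\alpha^i\,d^{m-1}x_i$ be semibasic. Comparing $d\alpha$ with \eqref{frame}, we see that $\alpha$ is a current if and only if
\begin{equation}\label{local-current}
\pd{\alpha^i}{p^j_a}=\delta^i_j\,Y^a
\end{equation}
for some functions $Y^a$. In that case \eqref{contractions} and \eqref{key} give
\begin{equation}\label{local-bracket}
\begin{aligned}
X_\alpha&=Y^a\pd{}{u^a}-\pd{\alpha^i}{u^a}\pd{}{p^i_a},\\
\{\alpha,h\}&=\Big(\pd{\alpha^i}{x^i}+\pd{\alpha^i}{u^a}\pd{H}{p^i_a}-Y^a\pd{H}{u^a}\Big)d^mx .
\end{aligned}
\end{equation}

\subsection{Time-dependent Hamiltonian Mechanics}\label{sec-mechanics}
If $m=1$, condition \eqref{local-current} is empty and $\cO=C^\infty(P)$. The splitting \eqref{key} is locally \eqref{mechanics}, and
\[
\{f,g\}_\cO=\pd{f}{u^a}\pd{g}{p_a}-\pd{f}{p_a}\pd{g}{u^a}
\]
is the canonical Poisson bracket on the fibres of $\tau$.

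\subsection{A base of dimension at least two}
If $m\geq2$, fix an index $k$ and choose $i\neq k$. With no sum over $i$, condition \eqref{local-current} gives
\[
\pd{Y^a}{p^k_b}=\pd{}{p^i_a}\Big(\pd{\alpha^i}{p^k_b}\Big)=0 .
\]
The currents are thus exactly the forms with $\alpha^i=Y^a(x,u)\,p^i_a+\beta^i(x,u)$. The vector field $Y^a\,\partial/\partial u^a$ on $E$ is the projection of $X_\alpha$, and $\beta^i\,d^{m-1}x_i$ is the pullback of $\alpha$ by the zero section of $P\to E$, so both are globally defined and unique. This recovers the classification in \cite[Theorem 3.13]{GMM}. Formula \eqref{local-bracket} becomes the expression applied there to Continuum Mechanics and Yang-Mills theory.

\section{Conclusions}\label{sec-conclusions}

The bracket $\{\alpha,h\}$ measures the failure of $\alpha$ to be a Hamiltonian form for $\omega_h$. Seen in this way, the evolution law and the affine Jacobi identity are a pullback and a Lie derivative of one equation.

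The computation in Proposition \ref{closure} uses only that $\omega_h$ is closed. It therefore applies to any closed $(m+1)$-form $\omega$ on a manifold fibred over $M$, provided that currents are replaced by pairs $(\alpha,X)$ with $X$ vertical and with $\alpha$ and $d\alpha-i_X\omega$ semibasic. This includes the constraint manifolds of singular theories. There the vector fields $X$ need not span the vertical bundle, and it remains to determine when the bracket equations still imply the field equations.

\end{document}
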